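\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sltwo}{\mathfrak{sl}_2(\CC)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}

\title[A Tits alternative for norm-closed groups]{A Tits alternative for norm-closed groups of unitary operators and Banach-space isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

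\begin{document}

\begin{abstract}
We prove that a norm-closed group of unitary operators on a Hilbert space, or of surjective linear
isometries of a Banach space, has an open abelian normal subgroup or contains a nonabelian free
group. More precisely, if two elements at distance less than $1/2$ from the identity do not commute,
then the Lie algebra of the group is nonabelian, and the exponentials of a generic pair of its
elements generate a free group. We deduce an infinite-dimensional form of Jordan's theorem for groups
that satisfy a law, and for all groups built from these by extensions and directed unions.
\end{abstract}

\maketitle

\section{Introduction}

Jordan's theorem says that a finite group of $n\times n$ unitary matrices has an abelian normal
subgroup whose index is bounded in terms of $n$. In the proofs of Bieberbach and Frobenius (see
\cite[Section~2]{BGr}), this subgroup is generated by the elements close to the identity. The Tits
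alternative \cite{Tits} allows finiteness to be replaced by the absence of nonabelian free subgroups;
see \cite[Proposition~1.1]{BP} for the amenable case. There are several topological forms of the
alternative. Balcerzyk and Mycielski showed that a connected locally compact group is solvable or
contains a nonabelian free group \cite{BM}, and Epstein showed that almost every pair in a nonsolvable
connected Lie group generates one \cite{Ep}. Breuillard and Gelander proved that a linear group over a
local field has an open solvable subgroup or a dense free subgroup \cite{BGe}.

It is natural to ask what survives for unitary operators on an infinite-dimensional Hilbert space,
with the norm topology. Every group occurs discretely through its regular representation, so a
general theorem can only concern the elements near the identity. Alekseev and Thom showed that in a
\emph{discrete} subgroup of the unitary group of a $C^*$-algebra these elements commute
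\cite[Theorem~4.1]{AT}. Chirvasitu proved a version of Jordan's theorem for finite groups that lie close
to compact subgroups of a Banach--Lie group \cite{Ch}. For nondiscrete subgroups the classical
arguments break down in two places. A nondiscrete closed subgroup may contain no nontrivial one-parameter
subgroup (Example~\ref{ex:nonLie}). And when the Lie algebra is infinite dimensional, the structure
theory that produces free subgroups is no longer available. As far as we know, it has been open
whether even a closed connected nonabelian group of unitaries must contain a nonabelian free group.

In this paper we settle the problem for all closed subgroups. Theorem~\ref{thm:main} says that in a
norm-closed group $G$ of unitaries, either the elements $g$ with $\|g-1\|<1/2$ all commute, or every
neighbourhood of the identity contains free generators of a free group of rank two. The same holds
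for groups of isometries of any Banach space. In particular, two noncommuting unitaries at distance
less than $1/2$ from the identity never generate a group that satisfies a law. We do not obtain dense
free subgroups, and we do not know whether the word ``closed'' can be omitted (see
Remark~\ref{rmk:open}).

The proof has two parts, one for each difficulty. The first produces a one-parameter subgroup
without any compactness. Let $\alpha$ be conjugation by an element very close to the identity. Group
operations realise, to first order, every Laurent polynomial in $\alpha$ with integer coefficients.
Suitable polynomials of this kind approximate the constant $1/1000$, except on vectors that
$\alpha$ almost fixes. So we can extract approximate roots inside $G$. We do this repeatedly, and show that
the rescaled roots converge. The second part applies to any nonabelian Banach--Lie algebra with an
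invariant norm. We show that an extreme eigenvector of an inner derivation, taken in an ultrapower,
generates together with its conjugate a Lie algebra that maps onto $\sltwo$. A law in $G$ would then
pass to $\mathrm{SL}_2(\CC)$.

\medskip

Section~\ref{sec:background} collects notation and the classical facts about commutators that we need.
In Section~\ref{sec:oneparameter} we construct the one-parameter subgroup and state
Theorem~\ref{thm:main}. In Section~\ref{sec:sl2} we find the copy of $\sltwo$ and finish the proof of the
theorem. In Section~\ref{sec:laws} we turn to groups that need not be closed. We show that the
conclusion of Bieberbach and Frobenius holds for a class of groups that contains every group with a law and
every elementary amenable group, and we give an approximate version that is uniform in the dimension.
The examples in Section~\ref{sec:examples} test the hypotheses and the constant $1/2$.

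\section{Background}\label{sec:background}

Throughout, $A$ is a real or complex Banach algebra with an identity of norm one. We write $F_2$ for the
free group on two generators. Two elements of a group form a \emph{free pair} if they freely generate
a copy of $F_2$. A group \emph{satisfies a law} if there is a nontrivial $w\in F_2$ such that $w(g,h)=1$ for
all of its elements $g,h$. Allowing more variables gives the same notion, because $F_2$ contains free
groups of every finite rank.

\subsection{Groups of isometries}

We define
\[
U(A):=\{u\in A : u\text{ is invertible and }\|u\|=\|u^{-1}\|=1\}.
\]
This is a group, and it is closed in $A$. It always carries the norm topology. If $A$ is a $C^*$-algebra,
then $U(A)$ is its unitary group. If $A$ is the algebra $B(X)$ of bounded operators on a Banach space $X$,
then $U(A)$ is the group of surjective linear isometries of $X$. Every bounded group of invertible
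elements of $A$ is contained in $U(A)$ for some equivalent algebra norm \cite[\S4]{BD}.

For $u,v\in U(A)$ we write
\[
x(u):=u-1,\qquad |u|:=\|u-1\|,\qquad\text{and}\qquad \kappa(u,v):=uvu^{-1}v^{-1}.
\]
Square brackets are reserved for Lie brackets. Multiplication by an element of $U(A)$ on either side is
an isometry of $A$. So $|uv|\le|u|+|v|$ and $|u^{-1}|=|vuv^{-1}|=|u|$. Since
$uv-vu=x(u)x(v)-x(v)x(u)$, we have
\begin{equation}\label{eq:comm}
|\kappa(u,v)|\le 2|u|\,|v|,\qquad\text{and also}\qquad |\kappa(u,v)|\le 2\min\{|u|,|v|\}.
\end{equation}
The identities $x(uv)=x(u)+x(v)+x(u)x(v)$ and $x(u^{-1})=-x(u)-x(u)x(u^{-1})$ give, by induction on $m$,
\begin{equation}\label{eq:linear}
\Big\|x(u_1^{\epsilon_1}\cdots u_m^{\epsilon_m})-\sum_{i=1}^m\epsilon_i x(u_i)\Big\|
 \le\Big(\sum_{i=1}^m|u_i|\Big)^2
 \quad\text{for $u_i\in U(A)$ and $\epsilon_i=\pm1$.}
\end{equation}

Given a subgroup $G$ of $U(A)$, we define
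\[
J(G):=\langle g\in G : |g|<1/2\rangle.
\]
This is an open normal subgroup of $G$. Since $|g|<1/2$ is an open condition, $J(G)$ is abelian if and only
if $J(\overline{G})$ is abelian.

\subsection{Commutators of elements near the identity}

The next two lemmas are the classical argument of Bieberbach and Frobenius, in a form that suits Banach
algebras. Compare \cite[Section~2]{BGr} and \cite[Theorem~4.1]{AT}; the averaging step is as in \cite{Wa}.

\begin{lem}\label{lem:frobenius}
Take $g,h\in U(A)$ with $|g|<1/2$. If $h$ commutes with $ghg^{-1}$, then $h$ commutes with $g$.
\end{lem}
\begin{proof}
Let $u:=\kappa(g,h)$ and $r:=2|g|<1$. The hypothesis gives $u^n=\kappa(g,h^n)$, so $|u^n|\le r$ for all $n$.
Hence $m_n:=\frac1n\sum_{k=0}^{n-1}u^k$ is invertible, with $\|m_n^{-1}\|\le(1-r)^{-1}$. Since
$(u-1)m_n=(u^n-1)/n\to0$, we obtain $u=1$.
\end{proof}

\begin{lem}\label{lem:descent}
Suppose that $g,h\in U(A)$ do not commute and that $|g|,|h|<1/2$. Define $h_0:=h$ and
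$h_{n+1}:=\kappa(g,h_n)$. Then $|h_n|\to0$, and $h_n$ commutes with neither $g$ nor $gh_ng^{-1}$ for any $n$.
\end{lem}
\begin{proof}
We have $|h_n|\le(2|g|)^n|h|$ by~\eqref{eq:comm}. If $h_{n+1}=g(h_ngh_n^{-1})^{-1}$ commutes with $g$, then so
does $h_ngh_n^{-1}$. Since $|h_n|<1/2$, Lemma~\ref{lem:frobenius} then shows that $h_n$ commutes with $g$. So
by induction no $h_n$ commutes with $g$. Another application of Lemma~\ref{lem:frobenius} gives the last
assertion.
\end{proof}

\subsection{The Lie algebra of a closed subgroup}

For a closed subgroup $G$ of $U(A)$, let
\[
\Lie(G):=\{a\in A : e^{ta}\in G\text{ for all }t\in\RR\}.
\]
If $u_j\in G$ and $r_j\to\infty$, then
\begin{equation}\label{eq:limit}
r_j\,x(u_j)\to a\quad\text{implies}\quad a\in\Lie(G),
\end{equation}
because $r_j\log u_j\to a$ and so $u_j^{\lfloor tr_j\rfloor}\to e^{ta}$. Applying this to $e^{a/j}e^{b/j}$ and to
$\kappa(e^{a/j},e^{b/j})$ shows that the closed set $\Lie(G)$ is a real Lie subalgebra of $A$. It is invariant
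under conjugation by $G$. See \cite{GN} for background on Banach--Lie groups.

We call a real Banach--Lie algebra $\fg$ \emph{elliptic} if $e^{\ad a}$ is an isometry of $\fg$ for every
$a\in\fg$. Each $\Lie(G)$ is elliptic, since $e^{\ad a}b=e^abe^{-a}$. A bounded polynomial is constant. So if
$\fg$ is elliptic, $a\in\fg$, and $b$ belongs to the complexification $\fg_\CC$, then
\begin{equation}\label{eq:nonil}
(\ad a)^nb=0\text{ for some }n\quad\text{implies}\quad[a,b]=0.
\end{equation}

\section{A one-parameter subgroup associated to a noncommuting pair}\label{sec:oneparameter}

Most of this section is devoted to the following result.

\begin{prop}\label{prp:oneparameter}
Let $G$ be a closed subgroup of $U(A)$. Suppose that $g,h\in G$ do not commute and that $|g|,|h|\le1/200$.
Then there exists $a\in\Lie(G)$ such that $gag^{-1}\ne a$.
\end{prop}

We need four lemmas. The first two provide a starting point for our iteration: an element that is very
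small compared with the relative amount by which $g$ moves it. We begin with a multiplicative version of the
Landau--Kallman--Rota inequality \cite{KR}.

\begin{lem}\label{lem:landau}
Take $g,h\in U(A)$ with $|h|\le1/12$. Put $k:=\kappa(g,h)$ and $l:=\kappa(g,k)$. Then $|k|^2\le18\,|h|\,|l|$.
\end{lem}
\begin{proof}
We may assume that $k\ne1$. Let $\alpha$ be conjugation by $g$. For $m\ge1$ we have
$\alpha^m(h)h^{-1}=\alpha^{m-1}(k)\cdots\alpha(k)k$, and $\|\alpha^j(k)-k\|\le j|l|$ for each $j\ge0$. So
\[
|k^m|\le2|h|+\tfrac12m^2|l|.
\]
On the other hand, $k^m-1=(k-1)\sum_{j<m}k^j$ and $\|\sum_{j<m}k^j-m\|\le\frac12m^2|k|$, so
\[
|k^m|\ge m|k|\big(1-\tfrac12m|k|\big).
\]
Take $m:=\lceil4|h|/|k|\rceil$. Since $|k|\le2|h|$, we have $4|h|\le m|k|\le6|h|\le1/2$. Hence $|k^m|\ge3|h|$, and
therefore $|h|\le\frac12m^2|l|\le18|h|^2|l|/|k|^2$.
\end{proof}

\begin{lem}\label{lem:start}
Suppose that $g,h\in U(A)$ do not commute and that $|g|,|h|\le1/12$. For every $\varepsilon>0$ there exists
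$u\in\langle g,h\rangle\setminus\{1\}$ such that the ratio $\rho:=|\kappa(g,u)|/|u|$ satisfies $0<\rho\le1$ and
$|u|\le\varepsilon\rho^5$.
\end{lem}
\begin{proof}
Let $h_n$ be as in Lemma~\ref{lem:descent}, and put $\rho_n:=|h_{n+1}|/|h_n|\in(0,1]$. We must show that
$c_n:=|h_n|\rho_n^{-5}$ takes arbitrarily small values. This is clear if $\limsup\rho_n>0$, because $|h_n|\to0$.
So suppose that $\rho_n\to0$. Lemma~\ref{lem:landau} gives $\rho_n\le18\rho_{n+1}$. Hence
$c_{n+1}/c_n=\rho_n(\rho_n/\rho_{n+1})^5\le18^5\rho_n\to0$, and so $c_n\to0$.
\end{proof}

Now fix $g\in U(A)$ with $|g|\le1/200$, and let $L:=1000$. Let $\alpha$ be the isometry $a\mapsto gag^{-1}$ of
$A$. We define commuting operators on $A$ by
\[
D:=1-\alpha,\qquad \Delta:=2-\alpha-\alpha^{-1},\qquad S:=L\Delta,\qquad\text{and}\qquad T:=1-S.
\]
We have $\Delta=(1-\alpha)(1-\alpha^{-1})$ and $\|1-\alpha^{\pm1}\|\le2|g|$, so $\|S\|\le1/10$. The reason for
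these definitions is the identity
\begin{equation}\label{eq:integer}
1-T^n=L\,\Delta\sum_{k=0}^{n-1}T^k.
\end{equation}
It shows that $(1-T^n)/L$ is a Laurent polynomial in $\alpha$ with integer coefficients. This device for
approximating a constant is familiar from the theory of approximation by integer polynomials \cite{Fe}.

The next lemma shows in particular that $T$ is a Ritt operator (compare \cite{NZ}). We give a direct
proof with explicit constants.

\begin{lem}\label{lem:ritt}
For $n\ge1$ we have $\|T^n\|\le2$, $\|ST^n\|\le4/n$ and $\|DT^n\|\le n^{-1/2}$.
\end{lem}
\begin{proof}
Fix $t>0$, let $\beta$ be $\alpha$ or $\alpha^{-1}$, and let $p_k:=e^{-t}t^k/k!$. Then
\[
e^{-t(1-\beta)}=\sum_{k\ge0}p_k\beta^k\qquad\text{and}\qquad
(1-\beta)e^{-t(1-\beta)}=\sum_{k\ge0}p_k(1-k/t)\beta^k.
\]
The first operator is a contraction. The second has norm at most $t^{-1/2}$ by the Cauchy--Schwarz
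inequality, because the Poisson distribution $(p_k)$ has mean and variance $t$. The operator $\Delta$ is both
the sum and the product of $1-\alpha$ and $1-\alpha^{-1}$. It follows that
\begin{equation}\label{eq:heat}
\|e^{-tS}\|\le1,\qquad\|Se^{-tS}\|\le1/t,\qquad\text{and}\qquad\|De^{-tS}\|\le(Lt)^{-1/2}.
\end{equation}

We have $\log T=-S-SR$, where $R:=\sum_{k\ge1}S^k/(k+1)$ has norm at most $1/18$. So $T^n=e^{-nS/2}B_n$, where
\[
B_n:=\sum_{k\ge0}\frac{(-R)^k}{k!}\,(nS)^ke^{-nS/2}.
\]
For $k\ge1$, \eqref{eq:heat} gives $\|(nS)^ke^{-nS/2}\|\le\|nSe^{-nS/(2k)}\|^k\le(2k)^k$. Since $k^k\le e^kk!$, we
obtain $\|B_n\|\le\sum_{k\ge0}(e/9)^k\le2$. All three estimates now follow from~\eqref{eq:heat} with $t=n/2$.
\end{proof}

We can now extract approximate $L$th roots.

\begin{lem}\label{lem:root}
There is an absolute constant $K\ge1$ with the following property. If $u\in U(A)$ and $n\ge1$ satisfy
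$Kn|u|\le1$, then there exists $u'\in\langle g,u\rangle$ such that
\[
\|L\,x(u')-(1-T^n)x(u)\|\le Kn^2|u|^2.
\]
\end{lem}
\begin{proof}
Put $C:=(4L+1)^2$ and $K:=L(144+72C)$. For $v\in U(A)$ define
\[
Q(v):=v^2\,\alpha(v)^{-1}\,\alpha^{-1}(v)^{-1}\qquad\text{and}\qquad\Phi(v):=v\,Q(v)^{-L}.
\]
The element $\Phi(v)$ is a product of $4L+1$ conjugates of $v^{\pm1}$, and $x\circ\alpha=\alpha\circ x$. So
\eqref{eq:linear} gives $\|x(\Phi(v))-Tx(v)\|\le C|v|^2$.

Let $\delta:=|u|$ and $v_k:=\Phi^k(u)$. We claim that for $0\le k\le n$,
\begin{equation}\label{eq:orbit}
\|x(v_k)-T^kx(u)\|\le18Ck\delta^2\qquad\text{and}\qquad|v_k|\le3\delta.
\end{equation}
This is trivial for $k=0$. Suppose that it holds for all smaller indices. We have
\[
x(v_k)-T^kx(u)=\sum_{i<k}T^{k-1-i}\big(x(\Phi(v_i))-Tx(v_i)\big),
\]
and each term has norm at most $2\cdot9C\delta^2$ by Lemma~\ref{lem:ritt}. This gives the first estimate. The
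second follows, because $\|T^k\|\le2$ and $18Cn\delta\le1$.

Let $u':=Q(v_0)Q(v_1)\cdots Q(v_{n-1})$. By \eqref{eq:linear} and~\eqref{eq:orbit},
\[
\Big\|x(u')-\Delta\sum_{k<n}x(v_k)\Big\|\le(12n\delta)^2.
\]
Since $\|\Delta\|\le4$, replacing each $x(v_k)$ by $T^kx(u)$ adds an error of at most $72Cn^2\delta^2$. Multiplying
by $L$ and using~\eqref{eq:integer} completes the proof.
\end{proof}

We iterate Lemma~\ref{lem:root} with increasing values of $n$, in the manner of a Nash--Moser scheme.

\begin{proof}[Proof of Proposition~\ref{prp:oneparameter}]
Let $u\in G$ and $\rho$ be given by Lemma~\ref{lem:start} with $\varepsilon:=(816\cdot325^2K)^{-1}$. Put
$\delta:=|u|$, so that $\|Dx(u)\|=|\kappa(g,u)|=\rho\delta$. Let $n_0:=\lceil(18/\rho)^2\rceil$, which is at most
$325/\rho^2$. Then
\begin{equation}\label{eq:choices}
6n_0^{-1/2}\le\rho/3\qquad\text{and}\qquad272Kn_0^2\delta\le\rho/3.
\end{equation}
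Put $n_j:=16^jn_0$. For $0\le i\le j$, define
\[
P_{i,j}:=\prod_{k=i}^{j-1}(1-T^{n_k}),
\]
so that $P_{i,i}=1$ and $P_{i,j+1}-P_{i,j}=-T^{n_j}P_{i,j}$.

We first estimate these operators. Suppose that $j>i$. Lemma~\ref{lem:ritt} gives
\[
\|T^{n_j}(1-T^{n_i})\|=\Big\|ST^{n_j}\sum_{k<n_i}T^k\Big\|\le8\cdot16^{i-j}.
\]
The remaining factors of $P_{i,j}$ have norm at most $3$. So $\|P_{i,j+1}-P_{i,j}\|\le\frac83(3/16)^{j-i}$, and the
sum of these bounds over $j>i$ is less than $1$. Hence $P_{i,\infty}:=\lim_jP_{i,j}$ exists in norm, and
\begin{equation}\label{eq:Pbound}
\|P_{i,j}\|\le4\quad\text{ for }i\le j\le\infty.
\end{equation}
Using Lemma~\ref{lem:ritt} again, we obtain
\begin{equation}\label{eq:DP}
\|D(P_{0,\infty}-1)\|\le\sum_{j\ge0}4\|DT^{n_j}\|\le6n_0^{-1/2}.
\end{equation}

Next we construct $u_j\in G$ with $u_0=u$ such that the elements $a_j:=L^jx(u_j)$ satisfy $\|a_j\|\le5\delta$ and
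\begin{equation}\label{eq:recursion}
a_{j+1}=(1-T^{n_j})a_j+b_j,\qquad\text{where }\|b_j\|\le25Kn_0^2\delta^2(256/L)^j.
\end{equation}
Suppose that $u_0,\dots,u_j$ have been found. Then $Kn_j|u_j|\le5Kn_0\delta\le1$ by~\eqref{eq:choices}. So we can
apply Lemma~\ref{lem:root} to $u_j$ and $n_j$ to obtain $u_{j+1}$. The resulting error $b_j$ has norm at most
$Kn_j^2L^{-j}\|a_j\|^2$, which gives~\eqref{eq:recursion}. Solving the recursion, we have
\begin{equation}\label{eq:solution}
a_{j+1}=P_{0,j+1}a_0+\sum_{i=0}^{j}P_{i+1,j+1}b_i.
\end{equation}
Since $\sum_i\|b_i\|\le34Kn_0^2\delta^2$, it follows from \eqref{eq:Pbound} and~\eqref{eq:choices} that
$\|a_{j+1}\|\le4\delta+136Kn_0^2\delta^2\le5\delta$. This completes the construction.

By dominated convergence in~\eqref{eq:solution}, the $a_j$ converge to
\[
a:=P_{0,\infty}a_0+\sum_{i\ge0}P_{i+1,\infty}b_i.
\]
We have $a\in\Lie(G)$ by~\eqref{eq:limit}. Finally, $\|D\|\le2$, so \eqref{eq:DP} and~\eqref{eq:choices} give
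\[
\|Da-Da_0\|\le6n_0^{-1/2}\delta+272Kn_0^2\delta^2\le\tfrac23\rho\delta<\|Da_0\|.
\]
Thus $Da\ne0$; that is, $gag^{-1}\ne a$.
\end{proof}

\begin{cor}\label{cor:nonabelian}
Let $G$ be a closed subgroup of $U(A)$. If $J(G)$ is not abelian, then $\Lie(G)$ is not abelian.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:descent}, $G$ contains noncommuting pairs arbitrarily close to $1$. So
Proposition~\ref{prp:oneparameter} gives $g\in G$ and $a\in\Lie(G)$ with $|g|\le1/200$ and $gag^{-1}\ne a$. If $a$
commuted with $gag^{-1}$, then Lemma~\ref{lem:frobenius} would show that $g$ commutes with every $e^{ta}$, and
hence with $a$. So $a$ and $gag^{-1}$ are noncommuting elements of $\Lie(G)$.
\end{proof}

This corollary is the first implication in our main theorem.

\begin{thm}\label{thm:main}
Let $A$ be a unital Banach algebra and let $G$ be a norm-closed subgroup of $U(A)$. The following are equivalent.
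\begin{enumerate}
\item\label{it:J} There are noncommuting $g,h\in G$ with $\|g-1\|<1/2$ and $\|h-1\|<1/2$.
\item\label{it:Lie} The Lie algebra $\Lie(G)$ is not abelian.
\item\label{it:generic} The set of $(a,b)$ such that $e^a,e^b$ is a free pair is a dense $G_\delta$ in
    $\Lie(G)\times\Lie(G)$.
\item\label{it:free} Every neighbourhood of $1$ in $G$ contains a free pair.
\end{enumerate}
In particular, the open normal subgroup $J(G)$ is abelian or contains $F_2$.
\end{thm}

The remaining work is in the implication (\ref{it:Lie})$\Rightarrow$(\ref{it:generic}). We complete the proof at
the end of Section~\ref{sec:sl2}.

\section{A copy of \texorpdfstring{$\sltwo$}{sl2} associated to an elliptic Lie algebra}\label{sec:sl2}

An \emph{identity} of a real or complex Lie algebra is a Lie polynomial with real coefficients that vanishes on
it. Identities pass to subalgebras and quotients. They also pass to complexifications: if $P$ is an identity of
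$\fg$, then $P(a_1+tb_1,\dots,a_m+tb_m)$ is a polynomial in $t$ that vanishes on $\RR$, and hence at $t=i$.

\begin{prop}\label{prp:identities}
Let $\fg$ be a nonabelian elliptic Banach--Lie algebra. Then every identity of $\fg$ is an identity of $\sltwo$.
\end{prop}

Fix a free ultrafilter $\omega$ on $\NN$. The \emph{ultrapower} $\fg^\omega$ is the quotient of
$\ell^\infty(\NN,\fg)$ by the ideal of sequences whose norms tend to $0$ along $\omega$. Brackets and the operators
$e^{\ad a}$ are computed coordinatewise. So $\fg^\omega$ is elliptic and satisfies every identity of $\fg$. We let
$\fh$ be its complexification, and write $y\mapsto\overline{y}$ for the conjugation of $\fh$ that fixes $\fg^\omega$.

\begin{lem}\label{lem:grading}
There exists $H\in\fh$ with $\overline{H}=-H$ whose eigenspaces $\fh_k:=\ker(\ad H-k)$ satisfy $\fh_1\ne0$ and
$\fh_2=0$. Moreover $[[E,\overline{E}],E]\ne0$ for every nonzero $E\in\fh_1$.
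\end{lem}
\begin{proof}
Choose $a\in\fg$ with $\ad a\ne0$. The operators $e^{t\ad a}$, $t\in\RR$, are uniformly bounded on $\fg_\CC$, so the
spectrum of $\ad a$ lies in $i\RR$. By Gelfand's theorem \cite{Ge}, an invertible operator with spectrum $\{1\}$
whose integer powers are uniformly bounded is the identity. So the spectral radius $r$ of $\ad a$ is positive.
Replacing $a$ by $\pm a/r$, we may assume that $r=1$ and that $i$ is in the spectrum.

As $i$ is a boundary point of the spectrum, it is an approximate eigenvalue of $\ad a$ on $\fg_\CC$, and hence an
eigenvalue on $\fh$. The operator $\ad a-2i$ is bounded below on $\fg_\CC$, and hence on $\fh$. So $H:=-ia$ has the
first set of properties.

Conjugation interchanges $\fh_1$ and $\fh_{-1}$. Take $E\in\fh_1$, put $Z:=[E,\overline{E}]$, and suppose that
$[Z,E]=0$. Since $\overline{Z}=-Z$, we also have $[Z,\overline{E}]=0$. So the element $b:=E+\overline{E}$ of
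$\fg^\omega$ satisfies
\[
(\ad b)H=\overline{E}-E,\qquad(\ad b)^2H=2Z,\qquad\text{and}\qquad(\ad b)^3H=0.
\]
By~\eqref{eq:nonil} we have $E=\overline{E}\in\fh_1\cap\fh_{-1}=0$.
\end{proof}

The next lemma is a case of power associativity in Jordan pairs (see \cite{Lo}). We include the short proof.

\begin{lem}\label{lem:powers}
Take $E\in\fh_1$, and put $F:=\overline{E}$ and $Z:=[E,F]$. For $n\ge0$ define
\[
E_n:=(\ad Z)^nE,\qquad F_n:=\overline{E_n}=(-\ad Z)^nF,\qquad\text{and}\qquad Z_n:=[E,F_n].
\]
Then for all $m,n\ge0$ we have
\begin{equation}\label{eq:loop}
[E_m,F_n]=Z_{m+n},\qquad[Z_m,E_n]=E_{m+n+1},\qquad[Z_m,F_n]=-F_{m+n+1},
\end{equation}
and $[E_m,E_n]=[F_m,F_n]=[Z_m,Z_n]=0$.
\end{lem}
\begin{proof}
We have $[\fh_k,\fh_l]\subseteq\fh_{k+l}$, so the $E_n$ belong to $\fh_1$ and commute with one another. By
conjugation, so do the $F_n$ in $\fh_{-1}$. We prove~\eqref{eq:loop} by induction on $m+n$. For $m+n=0$ it holds by
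definition. Suppose that it holds whenever $m+n\le N$.

Put $W:=[E_{N+1},F]-[E,F_{N+1}]$. The inductive hypothesis gives
\[
[Z,Z_N]=-[Z_N,[E,F]]=-W.
\]
If $m+n=N$, then it also gives
\[
[Z,Z_N]=[Z,[E_m,F_n]]=[E_{m+1},F_n]-[E_m,F_{n+1}].
\]
Summing over these $N+1$ pairs $(m,n)$ yields $-(N+1)W=W$. So $W=0$, and the brackets $[E_m,F_n]$ with $m+n=N+1$ are
all equal to $Z_{N+1}$.

Now let $m+n=N+1$. Since $[E,E_n]=0$, the Jacobi identity gives
\[
[Z_m,E_n]=[[E,F_m],E_n]=[[E_n,F_m],E]=[Z_{N+1},E].
\]
The right-hand side does not depend on $(m,n)$, and for $m=0$ the left-hand side is $E_{N+2}$. This proves the second
formula. The third follows by conjugation, because $\overline{Z_m}=[F,E_m]=-Z_m$.

Finally, \eqref{eq:loop} gives $[Z_m,Z_n]=[Z_m,[E,F_n]]=Z_{m+n+1}-Z_{m+n+1}=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:identities}]
Fix a nonzero $E\in\fh_1$. By Lemma~\ref{lem:powers}, the elements $E_n$, $F_n$ and $Z_n$ span a Lie subalgebra $\fs$
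of $\fh$. It suffices to show that $\sltwo$ is a quotient of $\fs$.

If $E_n\ne0$, then $E_{3n+1}=[[E_n,\overline{E_n}],E_n]\ne0$ by Lemma~\ref{lem:grading}. So no power of $\ad Z$
annihilates $E$. Hence the ideal $\{p\in\CC[t] : p(\ad Z)E=0\}$ contains no power of $t$, and its elements have a
common zero $\lambda\ne0$. That is, for finite sums,
\[
\sum_nc_nE_n=0\quad\text{implies}\quad\sum_nc_n\lambda^n=0.
\]
The same conclusion follows from $\sum_nc_nZ_n=0$, by taking the bracket with $E$. It then follows from
$\sum_nc_nF_n=0$ as well, again by taking the bracket with $E$.

Let $\mathsf{e},\mathsf{f},\mathsf{h}$ be the standard basis of $\sltwo$, so that $[\mathsf{e},\mathsf{f}]=\mathsf{h}$,
$[\mathsf{h},\mathsf{e}]=2\mathsf{e}$ and $[\mathsf{h},\mathsf{f}]=-2\mathsf{f}$. The $E_n$, the $F_n$ and the $Z_n$ lie in
three different eigenspaces of $\ad H$. So the preceding paragraph shows that there is a linear surjection
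$\fs\to\sltwo$ such that
\[
E_n\mapsto\lambda^n\mathsf{e},\qquad F_n\mapsto\tfrac12\lambda^{n+1}\mathsf{f},\qquad\text{and}\qquad
Z_n\mapsto\tfrac12\lambda^{n+1}\mathsf{h}.
\]
These images satisfy the relations of Lemma~\ref{lem:powers}, so the map is a homomorphism.
\end{proof}

The passage from Proposition~\ref{prp:identities} to free subgroups is the usual argument by analyticity, as in
\cite{BM,Ep}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:nonabelian} gives (\ref{it:J})$\Rightarrow$(\ref{it:Lie}). The implications
(\ref{it:generic})$\Rightarrow$(\ref{it:free}) and (\ref{it:free})$\Rightarrow$(\ref{it:J}) are immediate. So suppose that
$\fg:=\Lie(G)$ is not abelian. By the Baire category theorem, it suffices to show that for each nontrivial $w\in F_2$ the
closed set
\[
V_w:=\{(a,b)\in\fg\times\fg : w(e^a,e^b)=1\}
\]
has empty interior.

Suppose that $V_w$ has an interior point. The map $(a,b)\mapsto w(e^a,e^b)$ is real analytic on every line through that
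point, so $V_w=\fg\times\fg$. By the Campbell--Hausdorff theorem \cite[Chapter~II]{Bo}, there are Lie polynomials $w_d$,
homogeneous of degree $d$ and with rational coefficients, such that
\begin{equation}\label{eq:bch}
\log w(e^{ta},e^{tb})=\sum_{d\ge1}t^dw_d(a,b)
\end{equation}
for all elements $a,b$ of a unital Banach algebra and all sufficiently small $t$. So every $w_d$ is an identity of
$\fg$, and hence of $\sltwo$ by Proposition~\ref{prp:identities}. Now~\eqref{eq:bch} in $M_2(\CC)$ shows that
$w(e^{t\mathsf{e}},e^{t\mathsf{f}})=1$ for small $t$, and so for all $t$. But by Sanov's theorem \cite{Sa}, the matrices
\[
e^{2\mathsf{e}}=\begin{pmatrix}1&2\\0&1\end{pmatrix}\qquad\text{and}\qquad
e^{2\mathsf{f}}=\begin{pmatrix}1&0\\2&1\end{pmatrix}
\]
form a free pair. This is a contradiction.
\end{proof}

\section{Groups satisfying a law, and Jordan's theorem for their extensions}\label{sec:laws}

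Laws pass to closures, so Theorem~\ref{thm:main} also has consequences for subgroups that are not closed.

\begin{cor}\label{cor:law}
Let $G$ be a subgroup of $U(A)$.
\begin{enumerate}
\item If $G$ satisfies a law, then $J(G)$ is abelian.
\item If $G$ is connected and not abelian, then $\overline{G}$ contains $F_2$.
\item If $G$ is closed and totally disconnected, then $J(G)$ is abelian.
\end{enumerate}
\end{cor}
\begin{proof}
In~(1), the group $\overline{G}$ satisfies the same law and so contains no free pair. In~(2), the open subgroup $J(G)$
is all of $G$. In~(3), we have $\Lie(G)=0$. In each case apply Theorem~\ref{thm:main} to $\overline{G}$.
\end{proof}

Since $A$ is arbitrary, part~(1) has an approximate form. For unitary matrices it gives constants that do not depend on
the dimension.

\begin{cor}\label{cor:approximate}
Fix a nontrivial $w\in F_2$, a number $r<1/2$ and $\varepsilon>0$. There exists $n\ge1$ such that the following holds for
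every $A$. If $g,h\in U(A)$ satisfy $|g|,|h|\le r$, and if $|w(s,t)|\le1/n$ for all words $s,t$ of length at most $n$ in
$g^{\pm1}$ and $h^{\pm1}$, then $\|gh-hg\|\le\varepsilon$.
\end{cor}
\begin{proof}
Otherwise there is a counterexample $g_n,h_n\in U(A_n)$ for each $n$. Let $B$ be an ultraproduct of the $A_n$, regarded
as real Banach algebras. The sequences $(g_n)$ and $(h_n)$ define $g,h\in U(B)$ with $|g|,|h|\le r$ and
$\|gh-hg\|\ge\varepsilon$. The group $\langle g,h\rangle$ satisfies the law $w$, which contradicts
Corollary~\ref{cor:law}(1).
\end{proof}

Let $\mathcal{J}$ be the class of groups $\Gamma$ such that $J(\pi(\Lambda))$ is abelian for every subgroup $\Lambda$ of
$\Gamma$, every $A$, and every homomorphism $\pi:\Lambda\to U(A)$.

\begin{thm}\label{thm:class}
The class $\mathcal{J}$ contains every group that satisfies a law. It is closed under subgroups, quotients, directed unions
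and extensions. In particular, it contains every elementary amenable group.
\end{thm}
\begin{proof}
The first statement is Corollary~\ref{cor:law}(1). Closure under subgroups and quotients is immediate from the definition.
Closure under directed unions holds because the definition need only be checked on two-generator subgroups $\Lambda$.

For extensions, it suffices to consider a subgroup $G$ of $U(A)$ with a normal subgroup $N$ such that $J(N)$ is abelian
and $G/N\in\mathcal{J}$, and to show that $\fg:=\Lie(\overline{G})$ is abelian. Suppose that it is not, and let $\fz$ be
its centre.

The Lie algebra $\fn:=\Lie(\overline{N})$ is invariant under conjugation by $\overline{G}$, so it is an ideal of $\fg$. It
is abelian by Theorem~\ref{thm:main}. So $(\ad z)^2=0$ on $\fg$ for each $z\in\fn$, and~\eqref{eq:nonil} gives
$\fn\subseteq\fz$. For $v\in N$ and $a\in\fg$, applying~\eqref{eq:limit} to $\kappa(v,e^{a/j})\in\overline{N}$ shows that
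$vav^{-1}-a\in\fn$. Hence conjugation induces a norm-continuous homomorphism
\[
\beta:\overline{G}\to U(B(\fg/\fz))
\]
that is trivial on $N$. Since $G/N\in\mathcal{J}$, the group $J(\beta(G))$ is abelian, and therefore so is
$J(\overline{\beta(G)})$. Thus for $a,b\in\fg$ the operators $\beta(e^{sa})$ and $\beta(e^{tb})$ commute when $s$ and $t$ are
small. Differentiating gives $[[a,b],\fg]\subseteq\fz$. So $\fg$ is nilpotent, and hence abelian by~\eqref{eq:nonil}. This is
a contradiction.

The last statement follows because finite groups and abelian groups satisfy laws.
\end{proof}

\begin{rmk}\label{rmk:open}
Our free pairs are obtained as limits, so the proof does not find them in a group that is not closed. We do not know whether
$\mathcal{J}$ contains every group without free subgroups, or even every amenable group. The proof also uses the invariant
norm throughout. So it leaves open whether an arbitrary connected Banach--Lie group without free subgroups is solvable.
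\end{rmk}

\section{Examples}\label{sec:examples}

Our first example shows that there is little room to improve the constant in Theorem~\ref{thm:main}.

\begin{example}
Let $G\subseteq\mathrm{SU}(2)$ be the binary icosahedral group. Its elements with eigenvalues $e^{\pm\pi i/5}$ satisfy
$|g|=2\sin(\pi/10)=(\sqrt5-1)/2$. They generate a noncentral normal subgroup, which must be $G$. Since $G$ is finite and
nonabelian, the constant $1/2$ cannot be replaced by any number greater than $(\sqrt5-1)/2\approx0.618$.
\end{example}

In contrast to the finite-dimensional case, nothing can be said about the quotient $G/J(G)$.

\begin{example}
Let $\Gamma$ be any group. Let $G:=\ell^\infty(\Gamma,\TT)\rtimes\Gamma$ act on $\ell^2(\Gamma)$ by multiplication operators and
translations. Every element of $G$ outside $\ell^\infty(\Gamma,\TT)$ satisfies $|g|\ge\sqrt2$. So $G$ is closed,
$J(G)=\ell^\infty(\Gamma,\TT)$, and $G/J(G)\cong\Gamma$. If $\Gamma$ is an infinite finitely generated torsion group, then $G$
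contains no copy of $F_2$ and is not virtually solvable.
\end{example}

The next example shows that small elements alone do not produce one-parameter subgroups. So noncommutativity is essential in
Proposition~\ref{prp:oneparameter}.

\begin{example}\label{ex:nonLie}
Let $D_n\subseteq\mathrm{U}(2)$ be the dihedral group of order $2n$, and let $G:=\prod_{n\ge3}D_n$ act diagonally on
$\bigoplus_{n\ge3}\CC^2$. Then $G$ is closed. It is not discrete, since it contains the rotation through $2\pi/n$ in the $n$th
coordinate. Each coordinate projection is continuous with finite image, so $\Lie(G)=0$. Although $G$ is not abelian, $J(G)$
consists of sequences of rotations and is abelian, as Corollary~\ref{cor:law}(3) predicts.
\end{example}

Finally, both the norm topology and the boundedness of the group are needed.

\begin{example}
The group $\prod_{n\in\NN}D_3$ acting on $\bigoplus_{n\in\NN}\CC^2$ is compact in the strong operator topology and has exponent
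$6$. But none of its strongly open subgroups is abelian. The real Heisenberg group is a closed, connected, unbounded subgroup of
$\mathrm{GL}_3(\RR)$. It satisfies a law, but has no open abelian subgroup.
\end{example}

\end{document}
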